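\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\TH}{\mathcal H}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}

\begin{document}

\title{Total holomorphic sectional curvature and birational models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every projective manifold of dimension at least two can be blown up so as to carry K\"ahler metrics with holomorphic sectional curvature at most $-1$ and nonpositive bisectional curvature, up to an error which tends to zero in $L^1$ while the volume has a positive limit. Hence negativity of the integral of the maximal holomorphic sectional curvature puts no restriction on the birational type. This answers in the negative a question of Fan, Wang, Yang and Yau on an integral form of the Wu--Yau theorem, and also rules out its birational weakenings. We further obtain a sharp integral inequality for foliations of codimension one, and use it to determine the possible Kodaira dimensions of minimal surfaces on which that integral is negative.
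\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The sign of the holomorphic sectional curvature has a strong effect on the canonical bundle. By Wu--Yau \cite{WY} and Tosatti--Yang \cite{TY}, \emph{a compact K\"ahler manifold of negative (resp.\ nonpositive) holomorphic sectional curvature has ample (resp.\ nef) canonical bundle}. Diverio--Trapani \cite{DT} showed that quasi-negativity is enough for ampleness. Y.~Zhang \cite{Z1} and Zhang--Zheng \cite{ZZ} allowed a positive upper bound that tends to zero along a sequence of metrics. Recently Tang \cite{Ta} and Wan \cite{Wa} proved the nonpositive and quasi-negative cases for Hermitian metrics on K\"ahler manifolds, and Qin--Tian \cite{QT} treated negative curvature on arbitrary compact complex manifolds. Each of these results assumes an upper bound for the curvature at every point.

\subsection{Motivations}\label{moti}
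In several neighbouring theorems, a pointwise sign can be traded for the sign of an integral. Y.~Zhang \cite{Z2} proved rigidity of holomorphic maps assuming that the smallest Ricci eigenvalue of the domain has positive integral. Fan--Wang--Yang--Yau \cite[Corollary 5.9]{FWYY} showed that a compact K\"ahler manifold with this property is projective and rationally connected.

For a compact K\"ahler manifold $(X,\omega)$ of dimension $n$, let $H^\omega(x)$ be the largest holomorphic sectional curvature at $x$, and put
$$\TH(\omega):=\int_XH^\omega\,\omega^n .$$

\begin{ques}[{\cite[Problem 5.10(2)]{FWYY}}]\label{q}
If $\TH(\omega)$ is negative (resp.\ nonpositive), must $K_X$ be ample (resp.\ nef)?
\end{ques}

For curves this holds by the Gauss--Bonnet theorem. In higher dimensions a small blow-up has little effect on $\TH$ (see Subsection \ref{point}). So the substance of the question lies in its birational forms, which such examples do not touch:
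\begin{itemize}
\item[(A)] if $\TH(\omega)<0$, must $K_X$ be big, or at least pseudoeffective?
\item[(B)] if $\TH(\omega)<0$ and $K_X$ is already known to be nef, must $K_X$ be big?
\end{itemize}
We shall see that Question \ref{q}, (A) and (B) all have negative answers. In fact every birational class of projective manifolds of dimension at least two contains a member with $\TH<0$.

\subsection{Main results: negative curvature in the integral sense}
Let $BK^\omega(x)$ be the largest holomorphic bisectional curvature of $\omega$ at $x$. We measure the failure of negativity by the continuous function
$$D_\omega:=\max\{0,\ BK^\omega,\ H^\omega+1\}.$$
It vanishes exactly where $BK^\omega\le0$ and $H^\omega\le-1$. All manifolds below are connected.

\begin{thm}\label{main}
Let $X$ be a projective manifold of dimension $n\ge2$. There are a composition $X'\to X$ of blow-ups with smooth centers and K\"ahler metrics $\omega_j$ on $X'$ such that the classes $[\omega_j]$ converge and
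\begin{equation}\label{concl}
\lim_{j\to\infty}\int_{X'}D_{\omega_j}\,\omega_j^n=0,\qquad \lim_{j\to\infty}\int_{X'}\omega_j^n>0 .
\end{equation}
In particular $\TH(\omega_j)<0$ for all large $j$.
\end{thm}

We deduce this from the following statement, in which no blow-up is needed.

\begin{thm}\label{quot}
Let $(Y,\eta)$ be a compact K\"ahler manifold of dimension $n$ with $D_\eta\equiv0$ and $Ric(\eta)=-b\eta$ for a constant $b>0$. Let $G$ be a finite group of holomorphic isometries of $Y$ such that the fixed set of each $\gamma\ne1$ has codimension at least two. Suppose that a compact K\"ahler manifold $X'$ admits a surjective, generically finite holomorphic map $f:X'\to Y/G$. Then $X'$ carries K\"ahler metrics $\omega_j$ with convergent classes which satisfy \eqref{concl}.
\end{thm}

The blow-ups in Theorem \ref{main} cannot be omitted. One obstruction is Berger's inequality \eqref{berger}. The next theorem gives another.

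\begin{thm}\label{fol}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n\ge2$, and let $\mathcal F\subset T_X$ be a saturated subsheaf of rank $n-1$ which is closed under the Lie bracket. Then
\begin{equation}\label{fol.ineq}
4\pi\,c_1(\mathcal F)\cdot[\omega]^{n-1}\le(n-1)\,\TH(\omega).
\end{equation}
\end{thm}

Equality holds for the product of $(\mathbb{CP}^{n-1},\omega_{FS})$ with a flat elliptic curve, foliated by the projective spaces.

\begin{rem}
The analytic device behind Theorem \ref{quot} resembles one in the proof of \cite[Theorem 1.1]{Z2}. There, a quantity which degenerates at the critical points of a holomorphic map is regularized by adding $\epsilon$. No maximum principle is used: one integrates, and dominated convergence shows that the degeneracy locus does no harm. In \cite{Z2} this is applied to the energy density. We regularize the pulled-back metric itself, and so transport integral curvature bounds along generically finite maps. The other two ingredients are a smoothing of $Y/G$ by Bergman metrics, in the manner of \cite{Ti,DLM}, and an example in each dimension for which $Y/G$ is rational.
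\end{rem}

\subsection{The case of a one-point blow-up}\label{point}
For the literal form of Question \ref{q} there is an elementary example, which works for a larger range of exponents.

\begin{prop}\label{blow}
Let $(Y,\eta)$ be a compact K\"ahler manifold of dimension $n\ge2$ with $D_\eta\equiv0$. Let $\pi:X\to Y$ be the blow-up of a point and $\omega_0$ a K\"ahler metric on $X$. Then $K_X$ is not nef, but $\omega_\epsilon=\pi^*\eta+\epsilon\omega_0$ satisfies
$$\lim_{\epsilon\to0}\int_XD_{\omega_\epsilon}^p\,\omega_\epsilon^n=0\qquad\text{for all }1\le p<n.$$
\end{prop}

Here $X$ is still of general type. By contrast, Theorem \ref{main} produces examples which are covered by rational curves.

\subsection{Outline of applications}
We obtain metrics with $\TH<0$ in every Kodaira dimension, on rational manifolds, and on surfaces without nonconstant meromorphic functions. The metrics of Theorem \ref{main} also show that the result of \cite{FWYY} on the smallest Ricci eigenvalue has no analogue for negative curvature. Finally, a minimal K\"ahler surface with $\TH<0$ has Kodaira dimension $1$ or $2$, and both values occur.

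\subsection{Organization}
Section \ref{pre} fixes notation and states the known results that we use. The statements above are proved in Section \ref{pf}, and the applications are given in Section \ref{app}.

\section{Preliminaries}\label{pre}

\subsection{Curvatures}
For a K\"ahler metric $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$ we use the convention
$$R^\omega_{i\bar jk\bar l}=-\partial_i\partial_{\bar j}g_{k\bar l}+g^{\bar qp}\partial_ig_{k\bar q}\,\partial_{\bar j}g_{p\bar l},$$
so that $Ric(\omega)$ represents $2\pi c_1(X)$.

\begin{notation}
For $v,w\in T^{1,0}_xX$ write $R^\omega(v,w):=R^\omega(v,\bar v,w,\bar w)$. Then $BK^\omega(x)$ and $H^\omega(x)$ are the maxima of $R^\omega(v,w)$ and $R^\omega(v,v)$ over unit vectors at $x$.
\end{notation}

Since $H^\omega\le BK^\omega$, the definition of $D_\omega$ gives
\begin{equation}\label{D}
H^\omega+1\le D_\omega\le1+\max\{0,BK^\omega\}.
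\end{equation}
If $e_1,\dots,e_p$ are orthonormal, Berger's averaging formula on their span gives
\begin{equation}\label{avg}
\sum_{a,c=1}^pR^\omega(e_a,e_c)\le\frac{p(p+1)}2H^\omega .
\end{equation}
Taking $p=n$ and integrating, we get
\begin{equation}\label{berger}
4\pi\,c_1(X)\cdot[\omega]^{n-1}\le(n+1)\,\TH(\omega).
\end{equation}
We normalize $\omega_{FS}=\ddbar\log|Z|^2$, so that $BK^{\omega_{FS}}=2$.

\subsection{The Gauss equation}
For a holomorphic immersion $\iota$ into a K\"ahler manifold $(N,\theta)$, the Gauss equation gives
\begin{equation}\label{gauss}
R^{\iota^*\theta}(v,w)\le R^\theta(\iota_*v,\iota_*w).
\end{equation}
Now let $\Phi:X\to N$ be any holomorphic map and $\omega_0$ a K\"ahler metric on $X$. The metric $\Phi^*\theta+\epsilon\omega_0$ is induced by the graph of $\Phi$ in $(N,\theta)\times(X,\epsilon\omega_0)$. Hence (compare Wu \cite{Wu})
\begin{equation}\label{sum}
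R^{\Phi^*\theta+\epsilon\omega_0}(v,w)\le R^\theta(\Phi_*v,\Phi_*w)+\epsilon R^{\omega_0}(v,w).
\end{equation}

\subsection{Bergman kernels}
Let $(Y,\eta)$ be compact K\"ahler of dimension $n$, and let $L$ be a Hermitian holomorphic line bundle whose curvature form is a positive constant multiple of $\eta$. Let $P_k(x,y)\in L_x^k\otimes(L_y^k)^*$ be the kernel of the orthogonal projection onto $H^0(Y,L^k)$. There are constants $a_0,c_0>0$ such that, for every $m$ and all large $k$,
\begin{gather}
\|k^{-n}P_k(x,x)-a_0\|_{C^m(Y)}\le C_mk^{-1},\label{diag}\\
|P_k(x,y)|_{C^m}\le C_mk^{n+m/2}e^{-c_0\sqrt k\,d(x,y)}.\label{off}
\end{gather}
In \eqref{off} the derivatives are taken with the Chern connections. The first estimate is due to Catlin and Zelditch \cite{Ca,Ze}, and the second is \cite[Theorem 1]{MM}.

\subsection{Saturated subsheaves}\label{sub}
Let $(X,\omega)$ be compact K\"ahler and $\mathcal F\subset T_X$ a saturated subsheaf of rank $p$. It is a subbundle on the complement $X^\circ$ of an analytic set of codimension at least two. On $X^\circ$, let $P$ be the orthogonal projection onto $\mathcal F$ and $Q=1-P$. Choose a unitary frame $e_1,\dots,e_n$ whose first $p$ vectors span $\mathcal F$, and put $\beta_i=\nabla_iP$. Since $\mathcal F$ is holomorphic,
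\begin{equation}\label{beta}
\beta_i=Q\beta_iP,\qquad\beta_i^*=\nabla_{\bar i}P,\qquad\beta_iu=Q\nabla_iu\ \text{ for sections $u$ of $\mathcal F$}.
\end{equation}
The Chern--Weil formula (see \cite[Lemma 3.2]{Si} or \cite[Chapter V]{Ko}) states that $|\beta|^2=\sum_{i,a}|\beta_ie_a|^2$ is integrable and
\begin{equation}\label{cw}
2\pi n\,c_1(\mathcal F)\cdot[\omega]^{n-1}=\int_{X^\circ}\Big(\sum_{a=1}^p\sum_{i=1}^nR^\omega(e_a,e_i)-|\beta|^2\Big)\omega^n .
\end{equation}

\section{Proofs of the main results}\label{pf}

We first show that nothing is lost on the critical locus of a holomorphic map.

\begin{prop}\label{transfer}
Let $(X,\omega_0)$ and $(N,\theta)$ be compact K\"ahler manifolds with $\dim X=n$. Let $\Phi:X\to N$ be a holomorphic map which is an immersion on a nonempty set, and let $X^\circ$ be the open set of all points where it is an immersion. Put $\chi=\Phi^*\theta$ and $\omega_\epsilon=\chi+\epsilon\omega_0$. Then
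$$\lim_{\epsilon\to0^+}\int_XD_{\omega_\epsilon}\,\omega_\epsilon^n=\int_{X^\circ}D_\chi\,\chi^n .$$
\end{prop}

\begin{proof}
Choose $A,A_0\ge0$ with $BK^\theta\le A$ and $BK^{\omega_0}\le A_0$. Let $0\le\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\chi$ with respect to $\omega_0$; they are bounded on $X$. An $\omega_\epsilon$-unit vector $v$ satisfies
\begin{equation}\label{unit}
|\Phi_*v|_\theta\le1,\qquad|v|^2_{\omega_0}\le\frac1{\lambda_1+\epsilon}.
\end{equation}
By \eqref{sum} and \eqref{D},
$$D_{\omega_\epsilon}\le1+A+\frac{A_0\,\epsilon}{(\lambda_1+\epsilon)^2}.$$
The last term has size $1/\epsilon$ near the critical locus. However, the volume form $\omega_\epsilon^n=\prod_i(\lambda_i+\epsilon)\,\omega_0^n$ cancels one factor of its denominator. For $0<\epsilon\le1$ we obtain
$$0\le D_{\omega_\epsilon}\,\omega_\epsilon^n\le C\Big(1+\frac{\epsilon}{\lambda_1+\epsilon}\Big)\omega_0^n\le2C\,\omega_0^n,$$
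with $C$ independent of $\epsilon$.

On compact subsets of $X^\circ$, the metrics $\omega_\epsilon$ converge smoothly to the K\"ahler metric $\chi$. So $D_{\omega_\epsilon}\omega_\epsilon^n\to D_\chi\chi^n$ pointwise on $X^\circ$. The set $X\setminus X^\circ$ is a proper analytic subset and has measure zero. The dominated convergence theorem gives the result.
\end{proof}

The metric $\eta$ in Theorem \ref{quot} need not be induced by a map from $Y/G$ to a smooth K\"ahler manifold, so Proposition \ref{transfer} does not apply to it directly. We therefore approximate it by Bergman metrics. These have curvature at most $O(k)$, and they differ noticeably from $\eta$ only on a set of volume $o(1/k)$.

\begin{proof}[Proof of Theorem \ref{quot}]
Put $Z=Y/G$, and let $q:Y\to Z$ be the quotient map. The bundle $L=K_Y$, with the metric induced by $\eta$, has curvature form $b\eta$, and $G$ acts on it isometrically. Every stabilizer acts trivially on the corresponding fiber of $L^{|G|}$. Hence $L^{|G|}=q^*M$ for an ample line bundle $M$ on the projective variety $Z$.

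Let $k$ be a large multiple of $|G|$. An orthonormal basis $s_0,\dots,s_{N_k}$ of
$$H^0(Y,L^k)^G=H^0(Z,M^{k/|G|})$$
defines an embedding $\Psi_k:Z\to\mathbb{CP}^{N_k}$. Put
$$\theta_k=\frac1{bk}\,\omega_{FS},\qquad\eta_k=(\Psi_k\circ q)^*\theta_k,\qquad B_k=\sum_i|s_i|^2 .$$
Then $\eta_k$ is a smooth semipositive form on $Y$, and
\begin{equation}\label{etak}
\eta_k=\eta+\frac1{bk}\ddbar\log B_k .
\end{equation}
Let $Y_k^\circ$ be the dense Zariski open set on which $\eta_k$ is positive. By \eqref{gauss} and \eqref{D},
\begin{equation}\label{crude}
D_{\eta_k}\le1+2bk\qquad\text{on }Y_k^\circ .
\end{equation}

\emph{Step 1: the metrics away from the fixed points.}
Let $\Sigma$ be the union of the fixed sets of the elements $\gamma\ne1$, and put
$$U_k=\{x\in Y:\ d(x,\Sigma)<k^{-1/3}\}.$$
The set $\Sigma$ is a finite union of compact submanifolds of real codimension at least four. Therefore
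\begin{equation}\label{tube}
\int_{U_k}\eta^n=O(k^{-4/3}).
\end{equation}
In normal exponential coordinates along its fixed set, an isometry $\gamma\ne1$ acts on each normal space linearly and without the eigenvalue $1$. Together with compactness, this gives $c>0$ such that $d(\gamma x,x)\ge ck^{-1/3}$ for all $x\notin U_k$ and $\gamma\ne1$.

The orthogonal projection onto the invariant holomorphic sections is the Bergman projection followed by averaging over $G$. Hence
$$B_k(x)=\frac1{|G|}\sum_{\gamma\in G}\gamma^{-1}P_k(\gamma x,x),$$
where $\gamma^{-1}$ maps $L^k_{\gamma x}$ to $L^k_x$. These maps preserve the metric and the connection. By \eqref{off}, each term with $\gamma\ne1$ is $O(k^{n+2}e^{-cc_0k^{1/6}})$ in $C^4$ on $Y\setminus U_k$. With \eqref{diag}, we find
$$|G|\,k^{-n}B_k=a_0+O(k^{-1})\qquad\text{in }C^4\text{ on }Y\setminus U_k .$$
By \eqref{etak}, it follows that $\eta_k-\eta=O(k^{-2})$ in $C^2$ on $Y\setminus U_k$. In particular $Y\setminus U_k\subset Y_k^\circ$ for large $k$. Since $D_\eta\equiv0$, we also get
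\begin{equation}\label{good}
D_{\eta_k}=O(k^{-2}),\qquad\eta_k^n=\big(1+O(k^{-2})\big)\eta^n\qquad\text{on }Y\setminus U_k .
\end{equation}

\emph{Step 2: the metrics near the fixed points.}
By \eqref{etak}, the forms $\eta_k$ and $\eta$ have the same total volume. So \eqref{tube} and \eqref{good} give
$$\int_{U_k}\eta_k^n=\int_{U_k}\eta^n+\int_{Y\setminus U_k}(\eta^n-\eta_k^n)=O(k^{-4/3}).$$
Using \eqref{crude} on $U_k$ and \eqref{good} on its complement, we conclude that
\begin{equation}\label{small}
\int_{Y_k^\circ}D_{\eta_k}\,\eta_k^n=O(k\cdot k^{-4/3})+O(k^{-2})=O(k^{-1/3}).
\end{equation}

\emph{Step 3: passage to $X'$.}
Let $\Phi_k=\Psi_k\circ f:X'\to\mathbb{CP}^{N_k}$ and $\chi_k=\Phi_k^*\theta_k$. The class
$$[\chi_k]=\frac{2\pi}{b\,|G|}\,f^*c_1(M)$$
does not depend on $k$. There is a smooth dense Zariski open subset of $Z$ over which $f$ and $q$ are unramified coverings, of degrees $\deg f$ and $|G|$. Over it, $\chi_k$ and $\eta_k$ are pull-backs of the same K\"ahler metric $\Psi_k^*\theta_k$. Thus
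$$\int_{X'}\chi_k^n=\frac{\deg f}{|G|}\int_Y\eta^n>0,\qquad
\int_{\{\chi_k>0\}}D_{\chi_k}\,\chi_k^n=\frac{\deg f}{|G|}\int_{Y_k^\circ}D_{\eta_k}\,\eta_k^n .$$
Fix a K\"ahler metric $\omega_0$ on $X'$. By Proposition \ref{transfer} and \eqref{small}, we can choose $\epsilon_k\in(0,1/k)$ such that the K\"ahler metric $\omega_k=\chi_k+\epsilon_k\omega_0$ satisfies
$$\int_{X'}D_{\omega_k}\,\omega_k^n=O(k^{-1/3}).$$
The classes $[\omega_k]$ converge to the fixed class above, which has positive volume. This proves \eqref{concl}.
\end{proof}

To reach every birational class, we need one quotient as in Theorem \ref{quot} which is rationally dominated by every projective $n$-fold.

\begin{prop}\label{rat}
For each $n\ge2$ there are $(Y,\eta)$ and $G$ satisfying the assumptions of Theorem \ref{quot} such that $Y/G$ is rational.
\end{prop}

\begin{proof}
Let $C$ be the smooth projective curve of genus two with affine equation $y^5=u^2-1$. Give it the metric $\eta_C$ with $Ric(\eta_C)=-n\eta_C$. Let $Y=C^n$ with the product metric $\eta$, so that $Ric(\eta)=-n\eta$. For tangent vectors $v=(v_i)$ and $w=(w_i)$,
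$$R^\eta(v,w)=-n\sum_i|v_i|^2|w_i|^2\le0,\qquad R^\eta(v,v)=-n\sum_i|v_i|^4\le-|v|^4 .$$
Hence $D_\eta\equiv0$.

The group $\mu_5$ of fifth roots of unity acts isometrically on $C$ by $y\mapsto\zeta y$. Put
$$G=\{(\zeta_1,\dots,\zeta_n)\in\mu_5^n:\ \zeta_1=\zeta_2\cdots\zeta_n\}.$$
A nontrivial element of $G$ has at least two nontrivial coordinates. So its fixed set has codimension at least two.

Let $u_i,y_i$ be the coordinates on the $i$-th factor. The field $\mathbb C(Y)$ is Galois over $\mathbb C(u_1,\dots,u_n)$ with group $\mu_5^n$. The function $s=y_1/(y_2\cdots y_n)$ has stabilizer exactly $G$. Therefore
$$\mathbb C(Y/G)=\mathbb C(u_1,\dots,u_n,s).$$
Put
$$r=s^5\prod_{i=3}^n(u_i^2-1),\qquad t=\frac{u_1-1}{u_2-1}.$$
Then $u_1^2-1=r(u_2^2-1)$, so $r$ is nonconstant and $t(u_1+1)=r(u_2+1)$. Substituting $u_1=1+t(u_2-1)$ gives
$$(t^2-r)\,u_2=t^2-2t+r .$$
If $t^2=r$, this equation would give $t=r$ and then $r^2=r$, which is impossible. Hence $u_2$, and with it $u_1$, lies in $\mathbb C(s,t,u_3,\dots,u_n)$. So $\mathbb C(Y/G)$ has transcendence degree $n$ and is generated by $n$ elements. That is, $Y/G$ is rational.
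\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $Y$ and $G$ from Proposition \ref{rat}. A general linear projection gives a finite surjective map $X\to\mathbb{CP}^n$. Compose it with a birational map $\mathbb{CP}^n\dashrightarrow Y/G$. By Hironaka's theorem, a sequence $X'\to X$ of blow-ups with smooth centers turns the composition into a morphism $f:X'\to Y/G$. This morphism is surjective and generically finite, and $X'$ is projective. Theorem \ref{quot} gives the metrics $\omega_j$. Finally, by \eqref{D},
$$\TH(\omega_j)\le\int_{X'}D_{\omega_j}\,\omega_j^n-\int_{X'}\omega_j^n,$$
and the right side has a negative limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{blow}]
A line in the exceptional divisor has $K_X$-degree $1-n$, so $K_X$ is not nef.

Let $\lambda_i$ and $A_0$ be as in the proof of Proposition \ref{transfer}, with $\Phi=\pi$. For an $\omega_\epsilon$-unit vector $v$, \eqref{unit} gives
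$$1-|\pi_*v|_\eta^4\le2\big(1-|\pi_*v|^2_\eta\big)=2\epsilon|v|^2_{\omega_0}\le\frac{2\epsilon}{\lambda_1+\epsilon}.$$
Since $D_\eta\equiv0$, it follows from \eqref{sum} that $D_{\omega_\epsilon}\le C\epsilon(\lambda_1+\epsilon)^{-2}$ for $0<\epsilon\le1$.

Cover the exceptional divisor by finitely many bounded charts in which $\pi(z,\xi)=(z,z\xi)$, with $z\in\mathbb C$ and $\xi\in\mathbb C^{n-1}$. In these charts $\lambda_1,\dots,\lambda_{n-1}$ are comparable to $|z|^2$. Outside them $\lambda_1$ has a positive lower bound. Therefore
$$\int_XD^p_{\omega_\epsilon}\,\omega_\epsilon^n\le C\epsilon^p\Big(1+\int_0^1(\tau+\epsilon)^{n-1-2p}\,d\tau\Big).$$
The right side is $O\big(\epsilon^p(1+|\log\epsilon|)+\epsilon^{n-p}\big)$, which tends to zero for $1\le p<n$.
\end{proof}

For Theorem \ref{fol} we remove the mixed curvature terms from \eqref{cw} by an integration by parts. The identity \eqref{div} below is a K\"ahler form of Walczak's formula for the mixed scalar curvature \cite{Wal}.

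\begin{proof}[Proof of Theorem \ref{fol}]
We use the notation of Subsection \ref{sub} with $p=n-1$; the indices $a,c$ run from $1$ to $n-1$. Write $|\beta|^2=|\beta'|^2+|\beta''|^2$, where
$$|\beta'|^2=\sum_{a,c}|\beta_ae_c|^2,\qquad|\beta''|^2=\sum_a|\beta_ne_a|^2=|\beta_n^*e_n|^2 .$$
Since $\nabla$ is torsion free and $\mathcal F$ is closed under the bracket, \eqref{beta} gives $\beta_ae_c=\beta_ce_a$.

Differentiating $\beta_k^*P=0$ and $Q\beta_k^*=0$ yields
\begin{equation}\label{blocks}
(\nabla_i\beta_k^*)P=-\beta_k^*\beta_i,\qquad Q\,\nabla_i\beta_k^*=\beta_i\beta_k^* .
\end{equation}
Differentiating $P\beta_i=0$ yields $P(\nabla_{\bar k}\beta_i)Q=-\beta_k^*\beta_iQ=0$. Let $R_{i\bar k}=[\nabla_i,\nabla_{\bar k}]$ denote the curvature endomorphism of $T_X$. The Ricci identity $\nabla_i\beta_k^*-\nabla_{\bar k}\beta_i=R_{i\bar k}P-PR_{i\bar k}$ then gives
\begin{equation}\label{mixed}
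P(\nabla_i\beta_k^*)Q=-PR_{i\bar k}Q .
\end{equation}

The $(1,0)$-vector field $V=\sum_k\beta_k^*e_k$ on $X^\circ$ does not depend on the frame, and
$$\operatorname{div}V=\sum_{i,k=1}^n\big\langle(\nabla_i\beta_k^*)e_k,e_i\big\rangle .$$
We split this sum into three parts.
\begin{itemize}
\item By \eqref{blocks}, the terms with $k<n$ add up to $-\sum_{a,c}\langle\beta_ae_c,\beta_ce_a\rangle=-|\beta'|^2$.
\item By \eqref{blocks}, the term with $i=k=n$ equals $|\beta''|^2$.
\item By \eqref{mixed} and the K\"ahler symmetries, the terms with $i<n$ and $k=n$ add up to $-\sum_aR^\omega(e_a,e_n)$.
\end{itemize}
Hence
\begin{equation}\label{div}
\operatorname{div}V=|\beta''|^2-|\beta'|^2-\sum_aR^\omega(e_a,e_n).
\end{equation}

Because $|\beta|^2$ is integrable, we have $V\in L^2$ and $\operatorname{div}V\in L^1$. The $\delta$-neighborhood of $X\setminus X^\circ$ has volume $O(\delta^4)$. So there are Lipschitz functions $0\le\rho_\delta\le1$, compactly supported in $X^\circ$, with $\rho_\delta\to1$ on $X^\circ$ and $\|d\rho_\delta\|_{L^2}=O(\delta)$. By Stokes' theorem,
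$$\Big|\int_X\rho_\delta\operatorname{div}V\,\omega^n\Big|\le C\|V\|_{L^2}\|d\rho_\delta\|_{L^2}\to0 .$$
Dominated convergence gives $\int_{X^\circ}\operatorname{div}V\,\omega^n=0$. Combining this with \eqref{cw}, \eqref{div} and \eqref{avg}, we obtain
$$2\pi n\,c_1(\mathcal F)\cdot[\omega]^{n-1}=\int_{X^\circ}\Big(\sum_{a,c}R^\omega(e_a,e_c)-2|\beta'|^2\Big)\omega^n\le\frac{n(n-1)}2\,\TH(\omega).$$
This is \eqref{fol.ineq}.
\end{proof}

\section{Applications}\label{app}

\subsection{The integral form of the Wu--Yau theorem}

\begin{cor}\label{answer}
Let $n\ge2$. Every birational class of projective $n$-folds contains a manifold which has a K\"ahler metric with $\TH<0$ and whose canonical bundle is not nef. In particular such manifolds exist in each Kodaira dimension $-\infty,0,\dots,n$, and some of them are rational. Both parts of Question \ref{q}, and both parts of {\rm(A)}, have negative answers.
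\end{cor}

\begin{proof}
Blow up one more point of the manifold $X'$ in the proof of Theorem \ref{main}. The result has non-nef canonical bundle and still maps to $Y/G$, so Theorem \ref{quot} applies to it. For $X=\mathbb{CP}^n$ the result is rational, and hence its canonical bundle is not pseudoeffective.
\end{proof}

\begin{rem}
This is consistent with \cite[Theorem 1.1]{Z2}, which gives
$$\int_{\mathbb{CP}^1}\big(\max\{H^\omega,0\}\circ h\big)\,h^*\omega\ge4\pi$$
for every nonconstant holomorphic map $h:\mathbb{CP}^1\to(X',\omega)$. In our examples every rational curve collects this much positive curvature, but it does so in a region that contributes very little to $\TH$. The weight in that inequality is the area of the curve, and it cannot be replaced by the volume form of the target.
\end{rem}

\subsection{The largest Ricci eigenvalue}
Let $\Lambda_\omega$ be the largest eigenvalue of $Ric(\omega)$ with respect to $\omega$.

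\begin{cor}
The metrics of Theorem \ref{main} satisfy $\int_{X'}\max\{\Lambda_{\omega_j}+1,0\}\,\omega_j^n\to0$. Hence every projective manifold of dimension at least two is birational to one which has a K\"ahler metric with $\int\Lambda_\omega\,\omega^n<0$.
\end{cor}

\begin{proof}
For any unitary frame,
$$Ric(e_1,\bar e_1)=R^\omega(e_1,e_1)+\sum_{i\ge2}R^\omega(e_1,e_i)\le-1+nD_\omega .$$
Thus $\Lambda_\omega+1\le nD_\omega$, and \eqref{concl} applies.
\end{proof}

So a positive integral of the smallest Ricci eigenvalue forces rational connectedness, while a negative integral of the largest one does not even exclude rationality.

\subsection{Minimal surfaces}
On minimal surfaces the condition $\TH<0$ does restrict the Kodaira dimension, though less than (B) would predict.

\begin{cor}
A minimal compact K\"ahler surface which has a K\"ahler metric with $\TH<0$ has Kodaira dimension $1$ or $2$. Both values occur. In particular {\rm(B)} has a negative answer.
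\end{cor}

\begin{proof}
By the Enriques--Kodaira classification, a minimal K\"ahler surface $X$ of Kodaira dimension at most zero is $\mathbb{CP}^2$, or has numerically trivial canonical bundle, or is a $\mathbb{CP}^1$-bundle over a curve. In the first two cases \eqref{berger} gives $\TH(\omega)\ge0$.

In the third case let $F$ be the class of a fiber, $\mathcal F$ the relative tangent bundle, and $\tau=c_1(\mathcal F)$. Then $\tau^2=F^2=0$ and $\tau\cdot F=2$, and we can write $[\omega]=x\tau+yF$. From $[\omega]\cdot F=2x>0$ and $[\omega]^2=4xy>0$ we get $\tau\cdot[\omega]=2y>0$. Theorem \ref{fol} now gives $\TH(\omega)>0$.

Kodaira dimension $2$ occurs for products of hyperbolic curves. For Kodaira dimension $1$ we use Keum's results \cite{Ke1,Ke2}. There is a fake projective plane $Y$ with an automorphism group $G$ of order seven. This group has three fixed points, and the minimal resolution $X'$ of $Y/G$ is a minimal elliptic surface of Kodaira dimension $1$. The complex hyperbolic metric on $Y$, scaled to have holomorphic sectional curvature $-1$, satisfies the assumptions of Theorem \ref{quot}. So $X'$ has a K\"ahler metric with $\TH<0$, while $K_{X'}$ is nef and not big.
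\end{proof}

\subsection{Non-algebraic examples}
Unlike pointwise negativity, the condition $\TH<0$ does not imply projectivity.

\begin{cor}
There is a compact K\"ahler surface of algebraic dimension zero which has a K\"ahler metric with $\TH<0$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to an abelian surface $A$. We get an iterated point blow-up $X'\to A$ and a metric $\omega$ on $X'$ with $\TH(\omega)<0$. The Kuranishi family of $A$ contains tori of algebraic dimension zero arbitrarily close to $A$. Extend the first center to a local section of this family, blow up the section, and repeat with the remaining centers. This gives a smooth family $X'_t$ with $X'_0=X'$. By the Kodaira--Spencer stability theorem \cite{KS}, $\omega$ extends to a smooth family of K\"ahler metrics $\omega_t$. Since $\TH(\omega_t)$ is continuous in $t$, it is negative for small $t$. The algebraic dimension is unchanged by blow-ups.
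\end{proof}

\begin{rem}
We do not determine which members of a given birational class admit $\TH<0$. We also do not know whether $K_X$ must be nef if $X$ carries K\"ahler metrics with bounded classes, volumes bounded below, and $\int_XD_{\omega_j}^p\,\omega_j^n\to0$ for some finite $p\ge n$. By Proposition \ref{blow}, no smaller exponent suffices.
\end{rem}

\begin{thebibliography}{FWYY}

\bibitem[Ca]{Ca} D. Catlin, \emph{The Bergman kernel and a theorem of Tian}, in: Analysis and geometry in several complex variables (Katata, 1997), Birkh\"auser, 1999.

\bibitem[DLM]{DLM} X. Dai, K. Liu and X. Ma, \emph{On the asymptotic expansion of Bergman kernel}, J. Differential Geom. 72 (2006).

\bibitem[DT]{DT} S. Diverio and S. Trapani, \emph{Quasi-negative holomorphic sectional curvature and positivity of the canonical bundle}, J. Differential Geom. 111 (2019).

\bibitem[FWYY]{FWYY} J. Fan, M. Wang, X. Yang and S.-T. Yau, \emph{Existence of Hermitian metrics with prescribed Hermitian-Yang-Mills tensors II}, arXiv:2604.02679.

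\bibitem[Ke1]{Ke1} J. Keum, \emph{A fake projective plane with an order 7 automorphism}, Topology 45 (2006).

\bibitem[Ke2]{Ke2} J. Keum, \emph{Quotients of fake projective planes}, Geom. Topol. 12 (2008).

\bibitem[Ko]{Ko} S. Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem[KS]{KS} K. Kodaira and D. C. Spencer, \emph{On deformations of complex analytic structures III}, Ann. of Math. 71 (1960).

\bibitem[MM]{MM} X. Ma and G. Marinescu, \emph{Exponential estimate for the asymptotics of Bergman kernels}, Math. Ann. 362 (2015).

\bibitem[QT]{QT} X. Qin and Y. Tian, \emph{Hyperbolicity, canonical ampleness, and compact complex spaces of general type}, arXiv:2611.41453.

\bibitem[Si]{Si} C. Simpson, \emph{Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988).

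\bibitem[Ta]{Ta} K. Tang, \emph{Hermitian manifolds with nonpositive holomorphic sectional curvature}, arXiv:2607.23246.

\bibitem[Ti]{Ti} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. 32 (1990).

\bibitem[TY]{TY} V. Tosatti and X. Yang, \emph{An extension of a theorem of Wu-Yau}, J. Differential Geom. 107 (2017).

\bibitem[Wal]{Wal} P. Walczak, \emph{An integral formula for a Riemannian manifold with two orthogonal complementary distributions}, Colloq. Math. 58 (1990).

\bibitem[Wan]{Wa} X. Wan, \emph{Positivity of the canonical bundle and Hermitian metrics with quasi-negative holomorphic sectional curvature}, arXiv:2610.08111.

\bibitem[WY]{WY} D. Wu and S.-T. Yau, \emph{Negative holomorphic curvature and positive canonical bundle}, Invent. Math. 204 (2016).

\bibitem[Wu]{Wu} H. Wu, \emph{A remark on holomorphic sectional curvature}, Indiana Univ. Math. J. 22 (1973).

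\bibitem[Ze]{Ze} S. Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Internat. Math. Res. Notices (1998).

\bibitem[Z1]{Z1} Y. Zhang, \emph{Holomorphic sectional curvature, nefness and Miyaoka-Yau type inequality}, Math. Z. 298 (2021).

\bibitem[Z2]{Z2} Y. Zhang, \emph{Integral inequalities for holomorphic maps and applications}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem[ZZ]{ZZ} Y. Zhang and T. Zheng, \emph{On almost quasi-negative holomorphic sectional curvature}, preprint, 2020.

\end{thebibliography}

\end{document}
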